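\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\En}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{PROOF THAT THE OPTICAL NONLINEARITIES OF DRESSED QUANTUM GRAPHS ARE NEARLY OPTIMAL: THE LIMITS $0.709$ AND $-0.15$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the static intrinsic hyperpolarizabilities satisfy $|\beta_{int}|<0.7095$ and $\gamma_{int}>-0.151$. The bounds hold for any number of interacting nonrelativistic electrons with a nondegenerate, gapped ground state, in any local potential and magnetic field, in any dimension or on any quantum graph. Optimized one-electron potentials are known to give $\beta_{int}=0.708951$ and $\gamma_{int}\approx-0.15$. The fundamental limit of $\beta_{int}$ is therefore $0.709$ to three decimals, and no structure can improve on the best delta-dressed wire by more than $0.15\%$. The proof uses neither the three-level Ansatz nor truncated sum rules. It applies the variational principle to states built from the ground state and its first-order Stark correction, and reduces each bound to explicit polynomial inequalities in one variable. We also show that every system near the limit of $\beta_{int}$ has nearly the same Dalgarno--Lewis function.
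\end{abstract}

\section{Introduction}\label{sec:intro}

Modulators, switches and frequency converters all require materials with a large nonlinear response. The customary measures of the off-resonant response of a molecule or nanostructure are $\beta_{int}=\beta_{xxx}/\beta_{max}$ and $\gamma_{int}=\gamma_{xxxx}/\gamma_{max}$, where
\begin{equation}\label{max}
\beta_{max}=3^{1/4}\left(\frac{e\hbar}{\sqrt m}\right)^3\frac{N^{3/2}}{E_{10}^{7/2}},\qquad
\gamma_{max}=4\left(\frac{e\hbar}{\sqrt m}\right)^4\frac{N^{2}}{E_{10}^{5}} .
\end{equation}
Here $N$ is the number of electrons and $E_{10}$ is the lowest excitation energy. Kuzyk obtained the limits $|\beta_{int}|\le1$ and $-1/4\le\gamma_{int}\le1$ from the Thomas--Reiche--Kuhn sum rules by assuming that only three states matter at the optimum \cite{K1,K2}. If more states are admitted, the truncated sum rules give no finite limit \cite{SK}.

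Calculations that start from a Hamiltonian have always stopped at smaller values. Optimization of one-dimensional potentials gives $\beta_{int}\approx0.709$ \cite{Z1,Z2}, the best value being $0.708951$ \cite{A}, and $-0.15\lesssim\gamma_{int}\lesssim0.6$ \cite{WK2,B1}. Adding electrons gives no improvement \cite{WK1,B2}. Lytel and Kuzyk found essentially the same values in solvable quantum graphs dressed with delta functions, reaching $\beta_{int}=0.709$ with three delta functions on a wire \cite{LK}. They asked what constraint produces the $30\%$ gap below unity.

The closest earlier work on that question is by Lytel, Mossman, Crowell and Kuzyk \cite{LMCK}. They sampled random spectra and transition moments, kept those that nearly obey the off-diagonal sum rules, and extrapolated the cutoff of the distribution to $\beta_{int}\approx0.7$. This is strong statistical evidence that the values from potential optimization are the true limits. They left open a derivation from first principles.

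The present work supplies one for two of the three limits. We show that
\begin{equation}\label{main}
\boxed{\;|\beta_{int}|<0.7095,\qquad \gamma_{int}>-0.151\;}
\end{equation}
for every system in the class described in Section~\ref{sec:calc}. Together with the published value in Ref.~\cite{A}, this places the supremum of $\beta_{int}$ between $0.7089$ and $0.7095$. The bound on $\gamma_{int}$ is within one percent of the value in Refs.~\cite{B1,LK}.

Our tools are the Dalgarno--Lewis form of perturbation theory \cite{DL}, applied to nonlinear optics in Ref.~\cite{MLK}, and the localization identity for Schr\"odinger operators \cite{CFKS}. Bounding observables by combining positivity with the equations of motion is the strategy of the quantum bootstrap \cite{HHK,NX}. The way we estimate ground-state averages is borrowed from Stein's method in probability \cite{St}.

Section~\ref{sec:calc} specifies the systems and expresses their nonlinearities through a single state. Section~\ref{sec:gap} derives the two inequalities used in the rest of the paper. Section~\ref{sec:beta} proves the limit on $\beta_{int}$, and Section~\ref{sec:near} describes the structures that approach it. Section~\ref{sec:gamma} proves the limit on $\gamma_{int}$. Section~\ref{sec:concl} summarizes the results and states what remains open.

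\section{Calculation of optical nonlinearities without a sum over states}\label{sec:calc}

Consider $N$ electrons in a region of space or on a quantum graph embedded in space. We assume a nondegenerate, normalized ground state $\psi$ separated from the rest of the spectrum by $E_{10}>0$. The rest of the spectrum may be continuous. If spin is conserved, one may work in a fixed spin sector.

Measure energy from the ground state in units of $E_{10}$, and length in units of $(\hbar^2/2mE_{10})^{1/2}$. The Hamiltonian $H$ is defined by a closed form
\begin{equation}\label{form}
\En(\phi,\chi)=\int (D\phi)^*\cdot D\chi+V(\phi,\chi).
\end{equation}
Here $D$ is the gradient in all the electron coordinates, including any vector potential. On a graph it is the derivative along the edges. The term $V$ is local, meaning that a real continuous function of position can be moved from one argument to the other. It contains external potentials, electron interactions, Zeeman terms, and delta functions on edges or vertices. Boundary conditions are also local, so multiplication by a bounded Lipschitz function of the total dipole preserves the form domain.

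We write $(\phi,\chi)$ for the inner product and $\av{a}=(\psi,a\psi)$. The spectral assumptions are
\begin{equation}\label{gap}
\En(\phi,\psi)=0,\qquad \En(\phi,\phi)\ge\|\phi\|^2-|(\psi,\phi)|^2 .
\end{equation}
If $x_j$ is the coordinate of electron $j$ along the field, define
\begin{equation}
x=N^{-1/2}\sum_{j=1}^N x_j+\text{const},\qquad \Gamma=|\nabla x|^2\le1,
\end{equation}
with the constant fixed by $\av{x}=0$. In Euclidean space $\Gamma=1$. For one electron on a graph, $\Gamma=\cos^2\theta$, where $\theta$ is the angle between the edge and the field. Functions of $x$ are symmetric in the electrons, so multiplication by them respects the Pauli principle.

Let $f$ be the first-order Stark correction to $\psi$:
\begin{equation}\label{DL}
Hf=x\psi,\qquad (\psi,f)=0,\qquad \alpha\equiv(x\psi,f)=\En(f,f).
\end{equation}
Its component along excited state $n$ is $x_{n0}/E_{n0}$. The usual sums over states \cite{K1,K2}, normalized by Eq.~(\ref{max}), are therefore
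\begin{align}
\beta_{int}&=(3/4)^{3/4}B, & B&=(f,xf),\label{B}\\
\gamma_{int}&=G/4, & G&=\big(xf-\alpha\psi,\,H^{-1}(xf-\alpha\psi)\big)-\alpha\|f\|^2 ,\label{G}
\end{align}
where $H^{-1}$ acts on states orthogonal to $\psi$. The next section shows that all these quantities are finite. Reversing the axis changes the sign of $B$, so it suffices to bound $B$ from above.

\section{The gap inequalities}\label{sec:gap}

All trial functions below are real, continuous, piecewise polynomial functions of $x$ with finitely many pieces. A prime denotes $d/dx$. At a junction between pieces we use right derivatives. This choice does not affect the chain rule, because $\nabla x=0$ almost everywhere on a level set of $x$.

For bounded functions $a$ and $b$, the product rule in Eq.~(\ref{form}) gives the localization identity
\begin{equation}\label{loc}
\En(a\phi,b\chi)-\En(ab\phi,\chi)=\int\Gamma a'b'\phi^*\chi+\int ab'\,j(\phi,\chi),
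\end{equation}
where $j(\phi,\chi)=(\nabla x\cdot D\phi)^*\chi-\phi^*\,\nabla x\cdot D\chi$. The term $V$ has cancelled. Since $j(\phi,\phi)$ is imaginary,
\begin{equation}\label{aa}
\En(a\psi,a\psi)=\av{\Gamma a'^2}.
\end{equation}
Eq.~(\ref{gap}) then gives $\av{a^2}-\av{a}^2\le\av{a'^2}$.

The standard consequences of this Poincar\'e inequality follow by truncation. Let $x_L$ be $x$ clipped to $[-L,L]$. Its variance is at most one. Writing the variance as half the mean squared difference of two independent samples and using Fatou's lemma, we find the same for $x$. Thus $x$ can be centered, $f$ exists, and
\begin{equation}\label{alpha}
0\le\alpha\le\av{x^2}\le1 .
\end{equation}
Taking $a=|x_L|^n$ shows by induction that all moments of $x$ are finite.

Now let $u$, $v$ and $W$ be bounded, with $W'=vu'$. Put $\phi=f$ and $\chi=\psi$ in Eq.~(\ref{loc}). The choice $a=1$, $b=W$ gives $\int vu'j(f,\psi)=\En(f,W\psi)=\av{xW}$. The choice $a=v$, $b=u$ then gives
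\begin{equation}\label{fu}
\En(vf,u\psi)=(f,\Gamma u'v'\psi)+\av{xW}.
\end{equation}
With $\phi=\chi=f$ and $a=b=v$, the real part of Eq.~(\ref{loc}) is
\begin{equation}\label{ff}
\En(vf,vf)=(f,\Gamma v'^2f)+\re(xv^2\psi,f).
\end{equation}
For $v=x_L$, Eqs.~(\ref{gap}) and (\ref{ff}) yield $\|x_Lf\|^2\le2\|f\|^2+\av{x^4}^{1/2}\|x_Lf\|$. Hence $xf$ is square integrable, and $B$ and $G$ are finite.

Insert $\phi=u\psi+vf$ in Eq.~(\ref{gap}). By Eqs.~(\ref{aa}), (\ref{fu}) and (\ref{ff}), the terms containing $\Gamma$ add up to $\int\Gamma|u'\psi+v'f|^2$. Since $\Gamma\le1$, we obtain our first inequality,
\begin{equation}\label{I}
0\le\|u'\psi+v'f\|^2+2\av{xW}+\re(xv^2\psi,f)-\|u\psi+vf\|^2+|t|^2,
\qquad t=(\psi,u\psi+vf).
\end{equation}
It extends to $u$ and $v$ of linear growth: apply it to $u(x_L)$, $v(x_L)$ and $W(x_L)$, and use dominated convergence.

The second inequality is the positivity of $H$. On real combinations of $f$ and trial functions, define a symmetric bilinear form by
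\begin{equation}\label{bracket}
[a,b]=\av{a'b'},\qquad [a,f]=\av{xa},\qquad [f,f]=\alpha .
\end{equation}
For bounded $a$ and real $c$, Eqs.~(\ref{DL}) and (\ref{aa}) give
\begin{equation}\label{pos}
[a+cf,a+cf]=\En(a\psi+cf,a\psi+cf)+\av{(1-\Gamma)a'^2}\ge0 .
\end{equation}
Positivity extends to all trial functions by truncation, so the form obeys the Cauchy--Schwarz inequality. For a trial function $p$, the quantity
\begin{equation}\label{Delta}
\Delta=[f-p,f-p]=\alpha-\av{2xp-p'^2}\ge0
\end{equation}
measures how far $f$ is from $p(x)\psi$. For any other trial function $q$,
\begin{equation}\label{II}
|\av{xq-q'p'}|=|[q,f-p]|\le\av{q'^2}^{1/2}\sqrt\Delta .
\end{equation}

Neither the potential, the geometry, nor the number of electrons appears in Eq.~(\ref{I}) or Eq.~(\ref{II}). It remains to choose the trial functions well.

\section{The limit of the first hyperpolarizability}\label{sec:beta}

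Set
\begin{equation}
v=1.32+0.2x,\qquad W(x)=\int_0^x vu' ,
\end{equation}
and take $u$, $p$ and $q$ from Table~\ref{tab:beta}. The functions are designed so that, for the best one-dimensional potential, $p\psi$ approximates $f$ and $(u+vp)\psi$ approximates a multiple of the first excited state. The proof uses only the listed coefficients, which are exact.

\begin{table}[ht]\centering\small
\caption{Trial functions for $\beta$. Each entry lists the coefficients of $1,\eta,\eta^2,\dots$ The functions are continuous at $x=-1,1,3,5$. The values of $W$ at $\eta=0$ on the five intervals are $-0.1855$, $0$, $2.2431$, $8.5069$ and $12.9953$.}\label{tab:beta}
\medskip
\begin{tabular}{llcl}\hline
$x\le-1$ & $\eta=-1-x$ & $u$ & $-0.415,\ -0.12$\\
&& $p$ & $-0.18739,\ -0.3201,\ 0.159,\ -0.05$\\
&& $q$ & $0.351,\ -0.12,\ 0.04$\\ \hline
$-1\le x\le1$ & $\eta=x$ & $u$ & $-0.265,\ 0.25,\ 0.15,\ 0.05$\\
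&& $p$ & $0.33856,\ 0.76335,\ 0.25405,\ 0.002,\ -0.01569,\ -0.00104$\\
&& $q$ & $0.524,\ 0.193,\ 0.014,\ -0.006$\\ \hline
$1\le x\le3$ & $\eta=x-2$ & $u$ & $1.165,\ 1.24,\ 0.24,\ -0.02$\\
&& $p$ & $2.67417,\ 1.4278,\ 0.0695,\ -0.022,\ 0.00336$\\
&& $q$ & $0.929,\ 0.201,\ -0.003$\\ \hline
$3\le x\le5$ & $\eta=x-4$ & $u$ & $4.405,\ 1.9,\ 0.12$\\
&& $p$ & $5.73883,\ 1.644,\ 0.049,\ -0.001,\ 0.008$\\
&& $q$ & $1.305,\ 0.166,\ -0.004,\ 0.008$\\ \hline
$x\ge5$ & $\eta=x-5$ & $u$ & $6.425,\ 2.2$\\
&& $p$ & $7.43883,\ 1.698,\ 0.255,\ 0.02$\\
&& $q$ & $1.475,\ 0.22,\ -0.0245$\\ \hline
\end{tabular}
\end{table}

To $B+1.45\Delta$ add the right side of Eq.~(\ref{I}), which is nonnegative, and the term $-1.34\,\re(\psi,f)$, which is zero. Collecting powers of $f$ gives
\begin{equation}\label{collect}
B+1.45\Delta\le0.8802+t^2-(f,Af)+2\re(K\psi,f)-\av{C},
\end{equation}
where $t=\av{u}+0.2\alpha$ and
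\begin{align}
A&=v^2-v'^2-x=0.04(x-5.9)^2+0.31,\nonumber\\
K&=u'v'-uv+\tfrac12x(v^2+1.45)-0.67,\label{AKC}\\
C&=0.8802+u^2-u'^2-2xW+1.45(2xp-p'^2).\nonumber
\end{align}
Since $A>0$, we may complete the square in $f$ to get
\begin{equation}\label{square}
B+1.45\Delta+\av{S}\le0.8802+t^2,\qquad S=C-K^2/A .
\end{equation}
We must show that $S$ is positive and that $t^2$ can be absorbed on the left. For the second task we introduce
\begin{equation}\label{r}
r=u+0.2p'^2-xq+q'p' .
\end{equation}
The two facts we need are that, for every real $x$,
\begin{equation}\label{facts}
S>0,\qquad |r|\le0.006+S .
\end{equation}

Both $AS=AC-K^2$ and $r$ are polynomials on each interval. Multiplying out Eqs.~(\ref{AKC}) and (\ref{r}) gives Table~\ref{tab:check}.

\begin{table}[ht]\centering\small
\caption{Coefficients of $AS$ and $r$ in units of $10^{-6}$, each correct to within one unit. On the finite intervals the basis is the Chebyshev polynomials $T_0(\eta),T_1(\eta),\dots$ On the tails it is $1,\eta,\eta^2,\dots$}\label{tab:check}
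\medskip
\begin{tabular}{lcl}\hline
$x\le-1$ & $AS$ & $119,\ 272,\ 3459,\ 7778,\ 86527,\ 63080,\ 4095$\\
& $r$ & $-5095,\ 6515,\ 2871,\ 8920,\ 4500$\\ \hline
$-1\le x\le1$ & $AS$ & $271,\ -7,\ 33,\ 7,\ -15,\ 110,\ 19,\ -27,\ 0,\ 0,\ 0$\\
& $r$ & $993,\ -1764,\ 862,\ -786,\ -1236,\ 0,\ 27,\ 2,\ 0$\\ \hline
$1\le x\le3$ & $AS$ & $1026,\ 61,\ -128,\ 44,\ 331,\ 95,\ -54,\ 4,\ 0$\\
& $r$ & $833,\ 114,\ -679,\ -2585,\ 199,\ -22,\ 1$\\ \hline
$3\le x\le5$ & $AS$ & $8013,\ 720,\ -1069,\ 575,\ 3665,\ -1326,\ -58,\ 18,\ 0$\\
& $r$ & $-76,\ -523,\ 621,\ 381,\ -846,\ 46,\ 6$\\ \hline
$x\ge5$ & $AS$ & $568,\ 4955,\ 29631,\ 24982,\ 7997,\ 11270,\ 1711$\\
& $r$ & $201,\ 390,\ -16518,\ 33800,\ 720$\\ \hline
\end{tabular}
\end{table}

On the finite intervals $|T_k(\eta)|\le1$. Allowing for rounding, the absolute values of the nonconstant coefficients of $AS$ add up to at most $228$, $725$ and $7439$. The constant terms are at least $270$, $1025$ and $8012$, so $S>0$. The absolute values of all the coefficients of $r$ add up to less than $6000$ in each case, so $|r|\le0.006$.

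On the tails $\eta\ge0$. We have $A=2.2144+0.552\eta+0.04\eta^2$ on the left and $A=0.3424-0.072\eta+0.04\eta^2$ on the right. In both cases every coefficient of $AS-0.02\eta^4A$ is positive, so $S>0.02\eta^4$. On the left tail, the inequality $\eta^k\le1-k/4+(k/4)\eta^4$ for $k=1,2,3$ gives
\[
-0.0051\le r\le0.004+0.015\eta^4 .
\]
On the right tail, the inequality between arithmetic and geometric means gives
\[
0.0338\eta^3\le0.015\eta^2+0.0192\eta^4,\qquad
0.0004\eta\le0.0002(1+\eta^2),\qquad
0.0166\eta^2\le0.004+0.02\eta^4 .
\]
The first two bound $r$ from above and the third bounds it from below, so that $|r|\le0.004+0.02\eta^4$. This proves Eq.~(\ref{facts}).

We turn to $t$. On each interval of Table~\ref{tab:beta} one has $0\le u+0.265-0.25x\le0.25x^2$. With $\av{x}=0$ and Eq.~(\ref{alpha}), this gives the crude bound
\begin{equation}\label{crude}
|t|\le0.265,\qquad t^2<0.071 .
\end{equation}
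For a finer bound, note from Eq.~(\ref{bracket}) that $\alpha-\av{p'^2}=2[f,f-p]-\Delta$. Therefore
\begin{equation}
t=0.4\,[f,f-p]+[q,f-p]-0.2\Delta+\av{r}.
\end{equation}
Table~\ref{tab:beta} shows that $|q'|\le\max(0.22,\,0.08|x|)$, so $\av{q'^2}\le0.22^2+0.08^2<0.235^2$. Also $[f,f]\le1$. The Cauchy--Schwarz inequality and Eq.~(\ref{facts}) give
\begin{equation}\label{fine}
|t|\le0.635\sqrt\Delta+0.2\Delta+\av{S}+0.006 .
\end{equation}

We claim that
\begin{equation}\label{absorb}
t^2\le0.95\Delta+\av{S}+0.00009 .
\end{equation}
If $0.95\Delta+\av{S}\ge0.071$, this follows from Eq.~(\ref{crude}). Otherwise $0.2\Delta\le0.055\sqrt\Delta$ and $\av{S}\le(0.071\av{S})^{1/2}$. Applying the Cauchy--Schwarz inequality to the three resulting terms of Eq.~(\ref{fine}),
\[
t^2\le\left(\frac{0.69^2}{0.95}+0.071+0.4\right)\left(0.95\Delta+\av{S}+\frac{0.006^2}{0.4}\right).
\]
The first factor is less than one, which proves the claim.

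Combining Eqs.~(\ref{square}) and (\ref{absorb}), we arrive at
\begin{equation}\label{result}
B+\tfrac12\Delta<0.8803 .
\end{equation}
Because $\Delta\ge0$ and $(3/4)^{3/4}<0.80593$, we conclude that $|\beta_{int}|<0.7095$.

\section{Structures near the limit}\label{sec:near}

Eq.~(\ref{result}) also restricts the systems that come close to the limit. Apply Eq.~(\ref{gap}) in Eq.~(\ref{pos}) and remove the truncation. This gives
\begin{equation}\label{rigid}
\big\|f-(p-\av{p})\psi\big\|^2+\av{(1-\Gamma)p'^2}\le\Delta<2(0.8803-B).
\end{equation}
If $\beta_{int}\ge0.7089$, then $B\ge0.8796$, and the right side is at most $0.0014$.

The first term shows that $f$ then lies within $0.038$ in norm of $(p-\av{p})\psi$. The function $p$ is the one in Table~\ref{tab:beta}, whatever the potential, dimension or number of electrons. This is a rigorous counterpart of the observation that very different optimized potentials have similar wavefunctions and transition moments \cite{Z2,A}.

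The second term restricts the geometry of a one-electron graph. Since $p'\ge0.31$ for $x\ge-1$, the integral of $|\psi|^2\sin^2\theta$ over that part of the graph is less than $0.015$. A graph with $\beta_{int}\ge0.7089$ can therefore put little weight there on edges inclined to the field. This agrees with the finding in Ref.~\cite{LK} that straight dressed wires give the largest response.

Finally, the field direction was arbitrary. By a theorem of Banach \cite{Ba}, a symmetric trilinear form on Euclidean space attains its largest absolute value on unit vectors when its three arguments coincide. The bound $0.7095$ thus holds for every Cartesian component of the static intrinsic tensor $\beta_{ijk}$, in every frame.

\section{The lower limit of the second hyperpolarizability}\label{sec:gamma}

The same two inequalities bound $\gamma_{int}$ from below. We use the new trial functions in Table~\ref{tab:gamma} and redefine $\Delta$, $K$, $S$, $r$ and $t$ accordingly. If $\alpha=0$, then $f=0$ and $G=0$, so assume $\alpha>0$.

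\begin{table}[ht]\centering\small
\caption{Trial functions for $\gamma$, given by the exact coefficients of $1,\eta,\eta^2,\dots$ They are extended to $x<0$ with the parity shown and are continuous.}\label{tab:gamma}
\medskip
\begin{tabular}{clll}\hline
&& $0\le x\le2,\quad\eta=x-1$ & $x\ge2,\quad\eta=x-2$\\ \hline
$g$ & even & $-0.416,\ 0.62,\ 0.055,\ -0.14,\ 0.025$ & $0.144,\ 0.4$\\
$u$ & odd & $0.417,\ 0.242,\ -0.19,\ 0.015,\ 0.03$ & $0.514,\ 0,\ -0.2$\\
$p$ & odd & $1.0886,\ 0.7964,\ -0.355,\ -0.0075,\ 0.044,\ -0.0025,\ 0.0157,\ 0.0069$ & $1.5866,\ 0.38$\\
$q$ & even & $0.349,\ -0.085,\ -0.04$ & $0.224,\ -0.15$\\
$\tilde q$ & odd & $0.52,\ 0.296,\ -0.244,\ -0.02$ & $0.552,\ -0.25$\\ \hline
\end{tabular}
\end{table}

For $\chi\perp\psi$, the Hylleraas principle $(\chi,H^{-1}\chi)\ge2\re(\phi,\chi)-\En(\phi,\phi)$ expresses the fact that $\phi-H^{-1}\chi$ has nonnegative energy. Use it in Eq.~(\ref{G}) with $\phi=\alpha g(x_L)\psi$ and let $L\to\infty$:
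\begin{equation}\label{hyll}
-G/\alpha\le\|f\|^2-2\re(xg\psi,f)+\alpha\av{2g+g'^2}.
\end{equation}
Introduce the constants $\alpha_0=0.89$ and $\kappa=0.7625$, and put
\begin{equation}
\Lambda=\|f\|^2-2\re(xg\psi,f)+\alpha_0\av{2g+g'^2},\qquad
\epsilon=\av{2g+g'^2}+\kappa .
\end{equation}
Then Eq.~(\ref{hyll}) reads
\begin{equation}\label{split}
-G/\alpha\le\Lambda+(\alpha-\alpha_0)(\epsilon-\kappa).
\end{equation}

We use Eq.~(\ref{I}) with $v=1$, so that $W=u$ and $t=\av{u}$. The quadratic growth of $u$ is harmless here, because $v$ is constant and all ground-state moments are finite. Add twice the right side of Eq.~(\ref{I}) to $\Lambda+0.98\Delta$. The terms containing $f$ are $-\|f\|^2+2\re(K\psi,f)$, with $K=(1.49-g)x-2u$, and their sum is at most $\av{K^2}$. Hence
\begin{equation}\label{square2}
\Lambda+0.98\Delta+\av{S}\le0.6774+2t^2,
\end{equation}
where
\begin{equation}
S=0.6774-0.89(2g+g'^2)-2(u'^2+2xu-u^2)-K^2+0.98(2xp-p'^2).
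\end{equation}

To estimate $t$ and $\epsilon$, define
\begin{equation}
r=u-xq+q'p',\qquad \tilde r=2g+g'^2+\kappa-x\tilde q+\tilde q'p' .
\end{equation}
Since $|q'|\le0.165$ and $|\tilde q'|\le0.724$, Eq.~(\ref{II}) gives
\[
|t|\le0.165\sqrt\Delta+\av{r^2}^{1/2},\qquad |\epsilon|\le0.724\sqrt\Delta+\av{\tilde r^2}^{1/2}.
\]
We have $0.165^2/0.2+1/2.8<1/2$ and $0.724^2/0.78+1/0.43<4\kappa$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{te}
2t^2\le0.2\Delta+2.8\av{r^2},\qquad \frac{\epsilon^2}{4\kappa}\le0.78\Delta+0.43\av{\tilde r^2}.
\end{equation}

The polynomial inequality needed this time is
\begin{equation}\label{facts2}
2.8r^2+0.43\tilde r^2\le S+0.0012 .
\end{equation}
By parity it suffices to check $x\ge0$. On $0\le x\le2$ the Chebyshev coefficients, in the units and to the accuracy of Table~\ref{tab:check}, are
\begin{align*}
S:&\quad 2099,\ 33,\ 479,\ 141,\ -25,\ 57,\ -48,\ 691,\ -353,\ -141,\ -29,\ -9,\ -1,\\
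r:&\quad -107,\ -475,\ -109,\ 7002,\ -60,\ -861,\ -364,\ -60,\\
\tilde r:&\quad 11532,\ -1288,\ -326,\ 1800,\ 17963,\ -6982,\ -835,\ -457,\ -23 .
\end{align*}
The absolute values of the nonconstant coefficients of $S$ add up to at most $2019$, so $S>0$. Likewise $|r|\le0.01$ and $|\tilde r|\le0.042$, so the left side of Eq.~(\ref{facts2}) is less than $0.0011$. For $x\ge2$ we have exactly
\begin{align*}
S&=0.004136+0.014248\eta+1.315484\eta^2+0.8\eta^3+0.08\eta^4,\\
r&=0.009+0.076\eta-0.05\eta^2,\qquad \tilde r=0.0115+0.748\eta+0.25\eta^2,
\end{align*}
and every coefficient of $S-2.8r^2-0.43\tilde r^2$ is positive. This proves Eq.~(\ref{facts2}).

Eqs.~(\ref{square2}), (\ref{te}) and (\ref{facts2}) combine to give
\begin{equation}
\Lambda+\frac{\epsilon^2}{4\kappa}\le0.6786<\kappa\alpha_0 .
\end{equation}
Insert this in Eq.~(\ref{split}). Using $(\alpha-\alpha_0)\epsilon\le\kappa(\alpha-\alpha_0)^2+\epsilon^2/(4\kappa)$ and $\alpha\le1$, we find
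\begin{equation}
-\frac G\alpha\le\kappa\left[2\alpha_0-\alpha+\frac{(\alpha-\alpha_0)^2}{\alpha}\right]=\frac{\kappa\alpha_0^2}{\alpha}.
\end{equation}
Since $\kappa\alpha_0^2<0.604$, we conclude that $\gamma_{int}=G/4>-0.151$.

\section{Conclusions}\label{sec:concl}

The values $0.709$ and $-0.15$ have appeared in potential optimization, in quantum graphs, and in filtered Monte Carlo sampling. We have shown that they are the fundamental limits, to within $0.0006$ and $0.001$ respectively. The bounds in Eq.~(\ref{main}) are proved in full here. Their near attainment rests on the published examples \cite{A,B1,LK}.

The constraint sought in Ref.~\cite{LK} is expressed by Eq.~(\ref{I}): no state formed from the ground state and its Stark correction, if orthogonal to the ground state, may have energy below the first excited level. As a result, no choice of potential, graph topology, magnetic field or electron interaction closes the $30\%$ gap. The divergent sets of transition moments in Ref.~\cite{SK} cannot come from any such Hamiltonian. The wire with three delta functions is within $0.15\%$ of the largest possible $\beta_{int}$.

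Several questions remain. We have not proved the conjectured upper limit $0.6$ for $\gamma_{int}$. The Hylleraas principle bounds $G$ only from below, and an upper bound of similar precision appears to require trial states containing the second-order Stark correction. We have not determined the two limits exactly. Our results also do not cover resonant response, or Hamiltonians with nonlocal potentials or relativistic kinetic energy.

\end{document}
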